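\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\allowdisplaybreaks

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\YM}{{\mathcal{YM}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A gradient inequality for the self-dual curvature]{A gradient inequality and convergence of the Yang-Mills flow on ALE gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp convergence theorem of Dayaprema and Waldron for the Yang-Mills flow on ALE gravitational instantons. In place of blowup analysis we use the inequality $\|F^+\|_{L^4} \leq C \|D^*F\|_{L^2},$ which we prove by integration by parts for every connection below the self-dual energy threshold.
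\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

Let $E$ be an $\SU(r)$-bundle over an oriented Riemannian 4-manifold $(M,g).$ The \emph{Yang-Mills flow}
\begin{equation}\label{ymf}
\frac{\p A}{\p t} = - D_A^* F_A
\end{equation}
deforms a connection on $E$ so as to decrease its energy $\YM(A) = \frac12 \int_M |F_A|^2.$ Among its stationary points are the anti-self-dual (ASD) instantons, for which the self-dual curvature $F_A^+$ vanishes.

Under suitable assumptions on $M,$ there are no other stationary points with $\|F_A^+\|_{L^2}$ below a certain threshold. Such elliptic gap theorems go back to Min-Oo \cite{minoo}. The sharp threshold was found by Gursky, Kelleher, and Streets \cite{gks}, whose result was carried over to complete manifolds by Vieira \cite{vieira}. The corresponding parabolic statement is that the flow takes every connection below the threshold to an instanton. Oh and Tataru \cite{ohtataru} obtained a result of this type on $\R^4$ in charge zero. For arbitrary charge, Dayaprema and Waldron proved it on $S^4$ \cite{dwgap} and then, with a decay hypothesis, on ALE gravitational instantons \cite{dwale}.

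The purpose of this paper is to give a simpler proof of the last result, \cite[Theorem 1.1]{dwale}. By an \emph{ALE gravitational instanton} we mean a complete, Ricci-flat ALE 4-manifold, oriented so that $W^+ = 0;$ it need not be simply connected. As in \cite[Lemma 3.2]{dwale}, a smooth solution of (\ref{ymf}) on $M \times [0,\infty)$ has \emph{finite energy} if $\YM(A(0)) < \infty$ and $\YM(A(t))$ is integrable on bounded time intervals. No pointwise bound at spatial infinity is assumed.

\begin{thm}\label{thm:main}
Let $(M,g)$ be an ALE gravitational instanton with group $\Gamma$ at infinity. Let $A(t)$ be a finite-energy solution of (\ref{ymf}) on an $\SU(r)$-bundle $E \to M$ whose initial connection $A_0$ satisfies
\begin{equation}\label{main:gap}
\|F^+_{A_0}\|_{L^2}^2 < \frac{8\pi^2}{|\Gamma|}.
\end{equation}
Write $F(t) = F_{A(t)}.$ The following hold as $t \to \infty.$

\vspace{2mm}

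\noindent (a) $\|F^+(t)\|_{L^2} \to 0$ and $\|F^+(t)\|_{L^\infty} = o(t^{-1}).$

\vspace{2mm}

\noindent (b) If also $F^+_{A_0} \in L^p$ for some $1 < p < 2,$ then $\|F^+(t)\|_{L^p} \to 0$ and $\|F^+(t)\|_{L^\infty} = o(t^{-2/p}).$

\vspace{2mm}

\noindent (c) In the situation of (b), $A(t)$ converges in $C^\infty_{loc}$ to an ASD instanton $A_\infty$ on $E$ with the same charge, $\kappa(A_\infty) = \kappa(A_0).$ Moreover, $F(t) \to F_{A_\infty}$ in $L^2,$ and $A(t) - A_\infty \to 0$ in $L^q$ for every $q \in [2,\infty]$ with $q > \frac{p}{2-p}.$
\end{thm}

The exponents in (c) include all those of \cite{dwale}, namely $q > \frac{2p}{2-p}.$

The proof in \cite{dwale} begins with a blowup argument. It uses Uhlenbeck compactness for the flow, removal of singularities, and elliptic gap theorems, in five cases according to the scale and position of the blowup. Decay is then extracted by pigeonhole arguments in space and in time, and convergence is deduced from results of Waldron \cite{instantons}. Our proof rests instead on the following estimate for a single connection.

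\begin{thm}\label{thm:gradient}
Let $(M,g)$ be as above and let $0 \leq E_0 < \left( 8\pi^2/|\Gamma| \right)^{1/2}.$ There is a constant $C,$ depending only on $E_0$ and $|\Gamma|,$ such that every smooth $\SU(r)$-connection $A$ over $M$ with $\|F_A^+\|_{L^2} \leq E_0$ satisfies
\begin{equation}\label{gradient:ineq}
\|F_A^+\|_{L^4} \leq C \|D_A^*F_A\|_{L^2}.
\end{equation}
\end{thm}

The case $D_A^*F_A = 0$ is the elliptic gap theorem. The threshold is optimal on $\R^4,$ as the standard self-dual instanton shows. The argument runs as follows.

\begin{enumerate}[label=\arabic*., wide, labelwidth=!, labelindent=15pt]
\item Pairing the Weitzenb\"ock formula with $F^+$ proves (\ref{gradient:ineq}) only up to $\frac{9}{16}$ of the threshold in (\ref{main:gap}). Pairing it with $F^+/|F^+|,$ as in \cite{gks, vieira}, reaches the threshold but leaves the uncontrolled error $\int |D^*F|^2/|F^+|.$ We use the weight $|F^+|^{2s-2}$ with $s$ slightly larger than $\frac12,$ held constant where $|F^+|$ is below $\|D^*F\|_{L^2}^2.$

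\item Along the flow, (\ref{gradient:ineq}) and the energy identity give $\int_0^\infty \|F^+\|_{L^4}^2 \, dt < \infty.$ Thus $|F^+|$ is a subsolution of the scalar heat equation with source in $L^1_tL^2_x.$ Parts (a) and (b) follow by comparison with the linear equation and $\eps$-regularity.

\item Once $\|F^+\|_{L^\infty}$ is integrable in time, energy can neither concentrate nor escape to infinity. This mechanism is due to Waldron \cite[Theorem 2.5]{instantons}, and we prove the simple form of it that we need. Interpolation then gives (c).
\end{enumerate}

The closest precedents for Theorem \ref{thm:gradient} are \cite{gks, vieira}, from which we take the combination of the refined Kato and sharp Sobolev inequalities. A small-energy estimate of a similar kind for maps $S^2 \to S^2$ is due to Topping \cite{topping}. Besides the ALE coordinates and the Weitzenb\"ock formula, we quote only three facts about scalar functions: the sharp Sobolev inequality, the $L^p$-$L^q$ bounds for the heat semigroup, and Moser's mean value inequality. All three are also used in \cite{dwale}. The intermediate estimates \cite[Theorems 4.1 and 5.6]{dwale}, which are uniform in the initial data, are neither used nor reproved here.

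\section{Sobolev constant and gradient inequality}\label{sec:gradient}

Throughout, $(M,g)$ is an ALE gravitational instanton and $\|\cdot\|_p$ is the norm of $L^p(M).$ By Bando-Kasue-Nakajima \cite{bkn}, the end of $M$ has coordinates in $\R^4/\Gamma$ in which $\p^k(g - g_{\mathrm{Euc}}) = O(|x|^{-4-k})$ for all $k \geq 0.$ In particular, $M$ has bounded geometry and its balls of radius $R$ have volume at most $CR^4.$ We fix two families of cutoff functions in $C_c^\infty(M;[0,1])$:
\begin{itemize}
\item for large $R,$ functions $\chi_R \nearrow 1,$ supported in balls of radius $CR,$ with $|\nabla \chi_R| \leq CR^{-1}$ and $|\nabla^2 \chi_R| \leq CR^{-2};$
\item for $x \in M$ and $0 < \rho \leq \rho_0,$ functions $\varphi_{x,\rho}$ equal to $1$ on $B_\rho(x)$ and supported in $B_{2\rho}(x),$ with $|\nabla^2 \varphi_{x,\rho}| \leq C\rho^{-2}.$
\end{itemize}
Since $\dim M = 4,$ the Hessians of all these functions are uniformly bounded in $L^2.$

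The next inequality is due to Viaclovsky \cite{viaclovsky} in the hyperK\"ahler case. In general it is \cite[Theorem 1.2]{bk}, applied with asymptotic volume ratio $1/|\Gamma|.$

\begin{thm}[\cite{viaclovsky, bk}]\label{thm:sobolev}
Every compactly supported Lipschitz function $f$ on $M$ satisfies
\begin{equation}\label{sobolev}
S \|f\|_4^2 \leq \|\nabla f\|_2^2, \qquad \text{where } S := \frac{8\pi}{\sqrt{6|\Gamma|}}.
\end{equation}
\end{thm}

We use the inner product $-\Tr XY$ on $\mathfrak{su}(r)$ and the norm $|\omega|^2 = \sum_{i<j}|\omega_{ij}|^2$ on 2-forms. Indices refer to an orthonormal frame. If $\omega$ is self-dual or anti-self-dual, then
\begin{equation}\label{half}
\sum_k |\omega_{jk}|^2 = \tfrac12 |\omega|^2 \quad \text{for each } j.
\end{equation}
The charge of a finite-energy connection is $\kappa(A) = \frac{1}{8\pi^2}\left( \|F_A^-\|_2^2 - \|F_A^+\|_2^2 \right).$ We drop the subscript $A$ and put
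$$u := |F^+|, \qquad c := \frac{4}{\sqrt3}.$$
In this notation, the threshold condition $\|F^+\|_2^2 < 8\pi^2/|\Gamma|$ reads $c\|u\|_2 < 2S.$

The Bianchi identity gives $D^*F = 2D^*F^\pm.$ Since $W^+$ and the scalar curvature vanish, the Weitzenb\"ock formula \cite[Theorem 3.10]{bl} takes the form
\begin{equation}\label{weitz}
\nabla^*\nabla F^+ = (DD^*F)^+ + N, \qquad |\langle N, F^+ \rangle| \leq c u^3,
\end{equation}
where $N_{ij} = 2\sum_k [F^+_{ik}, F^+_{kj}].$ To check the constant, note that $\langle N, F^+\rangle$ is a sum of $24$ terms $\pm \langle [F^+_{12}, F^+_{13}], F^+_{14} \rangle.$ On $\mathfrak{su}(r)$ we have $|[X,Y]| \leq \sqrt2 |X||Y|,$ as one sees by diagonalizing $X.$ By (\ref{half}) and the AM-GM inequality, the sum is therefore at most $24\sqrt2 \, (u^2/6)^{3/2} = cu^3$ in absolute value.

We need the refined Kato inequality of R{\aa}de \cite{rade} and \cite{gks} for connections that are not Yang-Mills. See \cite{cv} for a general study of such extended inequalities.

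\begin{lemma}\label{lemma:kato}
For any smooth connection we have, almost everywhere,
$$|\nabla F^+|^2 \geq \tfrac32 |\nabla u|^2 - |\nabla u| \, |D^*F|.$$
\end{lemma}
\begin{proof}
It is enough to consider a point where $u > 0$ and $\nabla u \neq 0.$ Choose the frame with $e_1$ parallel to $\nabla u,$ so that $|\nabla_1 F^+| \geq |\nabla u|.$ For $k = 2,3,4,$ the identity $D^*F^+ = \frac12 D^*F$ says that
$$\nabla_1 F^+_{1k} + \tfrac12 (D^*F)_k = - \sum_{j \neq 1,k} \nabla_j F^+_{jk}.$$
The sum on the right has two terms. Squaring, summing over $k,$ and using (\ref{half}) on both sides gives
$$\left( \tfrac{1}{\sqrt2} |\nabla u| - \tfrac12 |D^*F| \right)_+^2 \leq 2 \sum_{j \geq 2} \sum_k |\nabla_j F^+_{jk}|^2 = \sum_{j \geq 2} |\nabla_j F^+|^2.$$
Now use $(a-b)_+^2 \geq a^2 - 2ab$ for $a, b \geq 0,$ and add $|\nabla u|^2 \leq |\nabla_1F^+|^2.$
\end{proof}

The following lemma is the main step. The factor $\frac{4s-1}{2s^2}$ appearing in it equals $2$ at $s = \frac12$ and $\frac32$ at $s = 1.$

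\begin{lemma}\label{lemma:truncation}
Let $\frac12 < s \leq 1,$ $K > 1,$ and $\eta \geq 0$ satisfy
\begin{equation}\label{truncation:condition}
c \, \eta < \left( 1 - K^{-s} \right)^2 \frac{4s-1}{2s^2} \, S.
\end{equation}
Suppose that $\|u\|_2 \leq E_0,$ that $\lambda > \|D^*F\|_2^2,$ and that $\|u\|_{L^2(\{u > K\lambda\})} \leq \eta.$ Then
$$\left\| (u^s - \lambda^s)_+ \right\|_4^2 \leq C \lambda^{2s-1},$$
where $C$ depends only on $s, K, \eta, E_0,$ and $S.$
\end{lemma}
\begin{proof}
Write $\chi = \chi_R$ and set
$$h = \max(u,\lambda)^{2s-2}, \qquad f = (u^s - \lambda^s)_+, \qquad e = \chi |D^*F| + u |\nabla \chi|.$$
Take $R$ so large that $\|e\|_2^2 \leq \lambda.$ Since $h \leq \lambda^{2s-2},$ the finite quantities
$$X = \left\| \sqrt{h} \, \chi \nabla u \right\|_2, \qquad Y = \left\| \sqrt{h} \, e \right\|_2$$
satisfy $Y^2 \leq \lambda^{2s-1}.$

Pair (\ref{weitz}) with the compactly supported Lipschitz form $\chi^2 h F^+$ and integrate by parts:
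$$\int \chi^2 h |\nabla F^+|^2 + \int u \langle \nabla u, \nabla (\chi^2 h) \rangle \leq c \int \chi^2 h u^3 + \int |D^*F| \left( \chi^2 h |D^*F| + u |\nabla(\chi^2 h)| \right).$$
Almost everywhere, $u \nabla h$ equals $(2s-2) h \nabla u$ on $\{u > \lambda\}$ and vanishes elsewhere. Apply Lemma \ref{lemma:kato} to the first integral. Every term containing $D^*F$ or $\nabla \chi$ is bounded by a universal multiple of $he(\chi|\nabla u| + e),$ so
\begin{equation}\label{truncation:energy}
\left( \tfrac32 + 2s - 2 \right) X^2 \leq c \int \chi^2 h u^3 + CY(X + Y).
\end{equation}
On the other hand, $|\nabla f| \leq s \sqrt{h} |\nabla u|$ and $f \leq \sqrt{h} \, u,$ so (\ref{sobolev}) gives
\begin{equation}\label{truncation:sobolev}
S \|\chi f\|_4^2 \leq (sX + Y)^2.
\end{equation}
By (\ref{truncation:condition}) we can fix $0 < \mu < \frac{4s-1}{2s^2}$ with $c\eta < (1 - K^{-s})^2 \mu S.$ Since $\mu s^2 < 2s - \frac12,$ Young's inequality turns (\ref{truncation:energy}) and (\ref{truncation:sobolev}) into
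\begin{equation}\label{truncation:combined}
\mu S \|\chi f\|_4^2 \leq c \int \chi^2 h u^3 + C\lambda^{2s-1}.
\end{equation}

Where $u > K\lambda$ we have $hu^2 = u^{2s} \leq (1-K^{-s})^{-2} f^2.$ Where $u \leq K\lambda$ we have $hu \leq (K\lambda)^{2s-1}.$ Hence, by Cauchy-Schwarz,
$$\int \chi^2 h u^3 \leq (1-K^{-s})^{-2} \, \eta \, \|\chi f\|_4^2 + (K\lambda)^{2s-1} E_0^2.$$
By the choice of $\mu,$ the first term can be absorbed into the left side of (\ref{truncation:combined}). Letting $R \to \infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
We may assume that $D^*F \in L^2.$ Let $\lambda > \|D^*F\|_2^2.$ We apply Lemma \ref{lemma:truncation} twice.

Since $cE_0 < 2S,$ we can fix $s > \frac12$ close to $\frac12$ and $K \geq 2$ large so that (\ref{truncation:condition}) holds with $\eta = E_0.$ The lemma gives $\int_{\{u > K\lambda\}} u^{4s} \leq C\lambda^{4s-2}.$ For $L \geq K,$ it follows that
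$$\int_{\{u > L\lambda\}} u^2 \leq (L\lambda)^{2-4s} \int_{\{u > K\lambda\}} u^{4s} \leq CL^{2-4s}.$$
Fix $L,$ depending only on $E_0$ and $S,$ so that the right side is at most $(S/4c)^2.$

Now (\ref{truncation:condition}) holds with $(s,K,\eta)$ replaced by $(1, L, S/4c),$ because $\frac14 < \frac14 \cdot \frac32.$ The lemma therefore gives $\|(u-\lambda)_+\|_4^2 \leq C\lambda.$ We also have $\|\min(u,\lambda)\|_4^2 \leq \lambda E_0.$ Thus $\|u\|_4^2 \leq C\lambda,$ and we let $\lambda$ decrease to $\|D^*F\|_2^2.$
\end{proof}

\section{Basic estimates}

This section contains standard material, with proofs included for completeness. From now on $A(t)$ is a solution as in Theorem \ref{thm:main}. Constants may depend on $M$ and on the solution, but not on the point or the time.

\subsection{Energy identities}

\begin{lemma}\label{lemma:energy}
For $0 \leq T \leq t < \infty,$ we have
\begin{equation}\label{energy}
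\|F^\pm(t)\|_2^2 + \int_T^t \|D^*F\|_2^2 \, d\tau = \|F^\pm(T)\|_2^2.
\end{equation}
In particular, $\kappa(A(t)) = \kappa(A_0).$
\end{lemma}
\begin{proof}
It suffices to take $T = 0.$ From $\p_t F = -DD^*F$ and $D^*F = 2D^*F^\pm,$ we get
$$\frac{d}{dt} \int \chi_R^2 |F^\pm|^2 + \int \chi_R^2 |D^*F|^2 = 4 \int \chi_R \langle D^*F, \iota_{\nabla \chi_R} F^\pm \rangle.$$
The right side is at most $CR^{-1} \|\chi_R D^*F\|_2 \|F\|_2$ in absolute value, and $F \in L^2(M \times [0,t])$ by hypothesis. Integrating in time and absorbing shows that $D^*F \in L^2(M \times [0,t]).$ The time integral of the right side is then $O(R^{-1}),$ and we let $R \to \infty.$
\end{proof}

\subsection{Comparison with the heat equation}

Differential inequalities for locally Lipschitz functions are understood weakly, and $\Delta = -\nabla^*\nabla.$ Since $\p_t F^+ = -(DD^*F)^+,$ (\ref{weitz}) and the ordinary Kato inequality give
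\begin{equation}\label{subsolution}
(\p_t - \Delta) u \leq c u^2.
\end{equation}

The heat semigroup $H_t$ of $M$ is symmetric, preserves positivity, and contracts every $L^p.$ The Sobolev inequality implies \cite[\S 2.4]{davies} that
\begin{equation}\label{heat:bounds}
\|H_t f\|_q \leq C t^{\frac2q - \frac2p} \|f\|_p \qquad (1 \leq p \leq q \leq \infty).
\end{equation}
It follows that for $1 < p < \infty$ and $f \in L^p,$
\begin{equation}\label{heat:decay}
\|H_tf\|_p + t^{\frac2p} \|H_t f\|_\infty \to 0 \quad \text{as } t \to \infty.
\end{equation}
Indeed, the left side is bounded both by $C\|f\|_p$ and by $Ct^{\frac2p - 2}\|f\|_1,$ and $L^1 \cap L^p$ is dense in $L^p.$

\begin{lemma}\label{lemma:comparison}
Let $v \in L^\infty_tL^2_x$ and $w \in L^1_tL^2_x$ be nonnegative functions on $M \times [T,t].$ If $v$ is locally Lipschitz and $(\p_t - \Delta) v \leq w,$ then
$$v(t) \leq H_{t-T} \, v(T) + \int_T^t H_{t-\tau} \, w(\tau) \, d\tau.$$
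\end{lemma}
\begin{proof}
Given $0 \leq \psi \in C_c^\infty(M),$ put $\psi_\tau = H_{t-\tau}\psi.$ Testing the inequality against $\chi_R \psi_\tau$ yields
$$\left[ \int \chi_R v \psi_\tau \right]_{\tau = T}^{\tau = t} \leq \int_T^t \!\! \int \chi_R w \psi_\tau + \int_T^t \!\! \int v \left( 2 \langle \nabla \chi_R, \nabla \psi_\tau \rangle + \psi_\tau \Delta \chi_R \right).$$
The last term is $O(R^{-1}),$ since $v,$ $\psi_\tau,$ and $\nabla \psi_\tau$ are bounded in $L^2.$ Let $R \to \infty$ and use the symmetry of $H_t.$
\end{proof}

\subsection{$\eps$-regularity}

Let $Q_R(x,t) = \overline{B_R(x)} \times [t - R^2, t].$ We recall Moser's mean value inequality, which holds at all scales because of (\ref{sobolev}); see \cite[\S 5.2]{saloffcoste}. If $v \geq 0$ is Lipschitz and $(\p_t - \Delta) v \leq bR^{-2} v$ on $Q_R(x,t),$ then
\begin{equation}\label{moser}
v(x,t)^2 \leq C_b R^{-6} \iint_{Q_R(x,t)} v^2,
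\end{equation}
where $C_b$ depends only on $b$ and $M.$ The next lemma follows by the point-selection argument of Schoen and Uhlenbeck \cite{schoen}.

\begin{lemma}\label{lemma:epsreg}
Given $b > 0,$ there exist $\eps_0, C > 0,$ depending only on $b$ and $M,$ with the following property. If $v \geq 0$ is Lipschitz, $(\p_t - \Delta) v \leq bv^2$ on $Q_R(x,t),$ and
$$\eps := \sup_{t - R^2 \leq \tau \leq t} \|v(\tau)\|_{L^2(B_R(x))} \leq \eps_0,$$
then $v(x,t) \leq C\eps R^{-2}.$
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $(R - \sigma)^2 v(z)$ over $\sigma \in [0,R]$ and $z \in Q_\sigma(x,t).$ Then $R^2 v(x,t) \leq m,$ and we may assume that $m > 0.$ Take a maximizing pair $(\sigma, z)$ and set $d = \frac12(R - \sigma).$ By maximality, $v \leq 4v(z)$ on $Q_d(z) \subset Q_{\sigma + d}(x,t).$

With $\rho = \min(d, v(z)^{-1/2}),$ we thus have $(\p_t - \Delta) v \leq 4b\rho^{-2} v$ on $Q_\rho(z).$ By (\ref{moser}),
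$$\min(m/4, 1) = \rho^2 v(z) \leq C\eps.$$
If $C\eps_0 < 1,$ this forces $m \leq 4C\eps.$
\end{proof}

\section{Decay of $F^+$ in $L^2 \cap L^\infty$}

The gradient inequality enters the study of the flow only through the next statement.

\begin{thm}\label{thm:spacetime}
We have $\int_0^\infty \|u\|_4^2 \, dt < \infty,$ and for $0 \leq T \leq t,$
\begin{equation}\label{duhamel}
u(t) \leq H_{t-T} \, u(T) + c \int_T^t H_{t-\tau} \left( u(\tau)^2 \right) d\tau.
\end{equation}
\end{thm}
\begin{proof}
By (\ref{main:gap}) and (\ref{energy}), Theorem \ref{thm:gradient} applies at every time with $E_0 = \|u(0)\|_2.$ Hence
$$\int_0^\infty \|u\|_4^2 \, dt \leq C \int_0^\infty \|D^*F\|_2^2 \, dt \leq CE_0^2.$$
This says that $u^2 \in L^1_tL^2_x,$ so Lemma \ref{lemma:comparison} applies to (\ref{subsolution}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$a$]
Take $L^2$ norms in (\ref{duhamel}). By (\ref{heat:decay}), for every $T,$
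$$\limsup_{t \to \infty} \|u(t)\|_2 \leq c \int_T^\infty \|u\|_4^2 \, d\tau.$$
Letting $T \to \infty$ shows that $\|u(t)\|_2 \to 0.$ For large $t,$ Lemma \ref{lemma:epsreg} with $R^2 = t/2$ then gives $t \|u(t)\|_\infty \leq C \|u(t/2)\|_2 \to 0.$
\end{proof}

\section{Faster decay for $F^+ \in L^p,$ $1 < p < 2$}

From now on we also assume that $u(0) \in L^p,$ where $1 < p < 2.$ In this case $u$ is eventually dominated by a solution of the linear heat equation.

\begin{thm}\label{thm:domination}
There exist $T, C > 0$ such that $u(T) \in L^p$ and $u(t) \leq C H_{t-T} \, u(T)$ for all $t \geq T.$
\end{thm}
\begin{proof}
Since $2 < 2p < 4,$ (\ref{duhamel}) shows that for every $t,$
$$\|u(t)\|_p \leq \|u(0)\|_p + c\int_0^t \|u\|_{2p}^2 \, d\tau \leq \|u(0)\|_p + c \int_0^t \left( \|u\|_2^2 + \|u\|_4^2 \right) d\tau < \infty.$$
Fix $0 < \delta < \frac2p - 1.$ By part (a), there is $T > 0$ such that $c\|u(t)\|_\infty \leq \delta/t$ for $t \geq T.$

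Suppose that $m$ is a continuous function on $[T,\infty)$ with $c\|u(t)\|_\infty \leq m(t).$ Then $u \exp(-\int_T^t m)$ is a subsolution of the heat equation, so Lemma \ref{lemma:comparison} gives
\begin{equation}\label{domination:gronwall}
u(t) \leq \exp \left( \int_T^t m \, d\tau \right) H_{t-T} \, u(T).
\end{equation}
Taking $m = \delta/t$ and using (\ref{heat:bounds}), we find that $c\|u(t)\|_\infty \leq Ct^{\delta - 2/p}$ for $t \geq 2T.$ After enlarging $C,$ this holds for $t \geq T.$ We may therefore apply (\ref{domination:gronwall}) again with $m = Ct^{\delta - 2/p},$ which is integrable on $[T,\infty).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$b$]
Combine Theorem \ref{thm:domination} with (\ref{heat:decay}).
\end{proof}

\section{Convergence of the connection}

By part (b), $\|u(t)\|_\infty$ is integrable near $t = \infty.$ Following the idea of \cite[Theorem 2.5]{instantons}, we use this to control the movement of the full energy.

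\begin{lemma}\label{lemma:transport}
There is a function $\omega(T),$ tending to zero as $T \to \infty,$ such that
$$\left| \int \varphi |F(t)|^2 - \int \varphi |F(T)|^2 \right| \leq \omega(T)$$
whenever $t \geq T$ and $\varphi$ is one of the cutoffs $\chi_R$ or $\varphi_{x,\rho}.$
\end{lemma}
\begin{proof}
Consider the stress-energy tensor $\Theta_{ij} = \sum_k \langle F_{ik}, F_{jk} \rangle - \frac12 |F|^2 g_{ij}.$ It is quadratic in $F$ and, by (\ref{half}), vanishes when $F^+ = 0.$ Hence $|\Theta| \leq Cu|F|.$ The Bianchi identity gives $\sum_i \nabla_i \Theta_{ij} = -\langle D^*F, \iota_{e_j} F \rangle.$ Therefore
$$\frac12 \frac{d}{dt} \int \varphi |F|^2 + \int \varphi |D^*F|^2 = \int \langle D^*F, \iota_{\nabla \varphi} F \rangle = \int \langle \nabla^2 \varphi, \Theta \rangle.$$
The last integral is at most $C\|\nabla^2\varphi\|_2 \|F\|_2 \|u\|_\infty \leq C \|u\|_\infty$ in absolute value. In view of (\ref{energy}), we may take $\omega(T) = 2\|u(T)\|_2^2 + C \int_T^\infty \|u\|_\infty \, dt.$
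\end{proof}

\begin{lemma}\label{lemma:derivatives}
For every $k \geq 0$ and $\beta < \frac2p,$ we have $\|\nabla^k D^*F(t)\|_\infty = O(t^{-\beta})$ as $t \to \infty.$
\end{lemma}
\begin{proof}
We first show that each $\|\nabla^k F(t)\|_\infty$ is bounded for large $t,$ by a Bernstein-type argument (cf. \cite{weinkove}). Commuting derivatives in the evolution equation of $F$ gives
\begin{equation}\label{derivatives:evolution}
(\p_t + \nabla^*\nabla) \nabla^k F = \sum_{i+j=k} \left( \nabla^i F + \nabla^i \mathrm{Rm} \right) \# \nabla^j F,
\end{equation}
where $\#$ denotes a universal bilinear expression.

In particular, $v = 1 + |F|$ satisfies $(\p_t - \Delta) v \leq bv^2,$ with $b$ depending only on $M.$ Let $\eps_0$ be the corresponding constant of Lemma \ref{lemma:epsreg}, and fix $T$ with $\omega(T) \leq \eps_0^2/8.$ Since $F(T) \in L^2,$ there is $\rho \in (0,\rho_0]$ such that for all $x \in M,$
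$$\int_{B_{2\rho}(x)} |F(T)|^2 \leq \frac{\eps_0^2}{8}, \qquad \operatorname{Vol} B_\rho(x) \leq \frac{\eps_0^2}{4}.$$
Lemma \ref{lemma:transport} gives $\|v(t)\|_{L^2(B_\rho(x))} \leq \eps_0$ for all $t \geq T.$ By Lemma \ref{lemma:epsreg}, $|F|$ is bounded for $t \geq T + \rho^2.$

Now suppose that $F, \ldots, \nabla^{k-1}F$ are bounded for large $t.$ For such $t,$ (\ref{derivatives:evolution}) gives
$$(\p_t - \Delta) |\nabla^{k-1}F|^2 + 2|\nabla^kF|^2 \leq C, \qquad (\p_t - \Delta) \left( 1 + |\nabla^kF| \right) \leq C \left( 1 + |\nabla^kF| \right).$$
Integrating the first inequality against $\varphi_{x,\rho}$ bounds $\iint_{Q_\rho(x,t)} |\nabla^kF|^2.$ The second inequality and (\ref{moser}) then bound $|\nabla^kF|(x,t).$ This completes the induction.

It remains to interpolate. Put $m_k = \|\nabla^k F^+(t)\|_\infty.$ For a unit tangent vector $\xi$ and any $\ell > 0,$ Taylor's formula in a parallel frame along the geodesic with initial velocity $\xi$ gives
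$$|\nabla_\xi \nabla^{k-1}F^+| \leq \frac{2}{\ell} m_{k-1} + \frac{\ell}{2} m_{k+1}.$$
Optimizing in $\ell$ yields Landau's inequality $m_k^2 \leq 16 \, m_{k-1}m_{k+1}.$ Thus $4^{k^2} m_k$ is log-convex in $k,$ and
$$m_k \leq C_{k,n} \, m_0^{1 - k/n} m_n^{k/n} \qquad (0 \leq k \leq n).$$
Here $m_n$ is bounded for large $t,$ while $m_0 = O(t^{-2/p})$ by part (b). Taking $n$ large gives $m_k = O(t^{-\beta})$ for every $k.$ The lemma follows, because $D^*F = 2D^*F^+.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$c$]
\emph{Smooth convergence.} Let $\beta \in (1, \frac2p)$ and write $A(t) = A_0 + a(t),$ so that $\p_t a = -D^*F.$ The tensor $\p_t \nabla_{A_0}^k a$ is linear in $D^*F, \ldots, \nabla^k D^*F,$ with coefficients polynomial in the $\nabla^i_{A_0} a$ for $i < k.$ By Lemma \ref{lemma:derivatives} and induction on $k,$ it is $O(t^{-\beta})$ on each compact set, and $\nabla^k_{A_0} a$ converges uniformly there. Thus $A(t)$ converges in $C^\infty_{loc}$ to a smooth connection $A_\infty$ on $E.$ By part (a), $F^+_{A_\infty} = 0.$

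\vspace{2mm}

\emph{Convergence in $L^q.$} The case $q = \infty$ is immediate from Lemma \ref{lemma:derivatives}, so let $2 \leq q < \infty.$ By (\ref{energy}) and part (b), for large $t$ we have
$$\int_t^{2t} \|D^*F\|_2^2 \, d\tau \leq \|u(t)\|_2^2 \leq \|u(t)\|_p^p \, \|u(t)\|_\infty^{2-p} \leq Ct^{2 - \frac4p} \leq Ct^{2 - 2\beta}.$$
Lemma \ref{lemma:derivatives} and H\"older's inequality, first in space and then in time, give
$$\int_t^{2t} \|D^*F\|_q \, d\tau \leq C t^{-\beta \left( 1 - \frac2q \right)} \, t^{1 - \frac1q} \left( \int_t^{2t} \|D^*F\|_2^2 \, d\tau \right)^{\frac1q} \leq C t^{1 + \frac1q - \beta}.$$
If $q > \frac{p}{2-p},$ then $1 + \frac1q < \frac2p,$ and we can choose $\beta$ to make the last exponent negative. Summing over dyadic intervals, we obtain
$$\|A(t) - A_\infty\|_q \leq \int_t^\infty \|D^*F\|_q \, d\tau \to 0.$$

\vspace{2mm}

\emph{Energy and charge.} In Lemma \ref{lemma:transport}, take $\varphi = \chi_R,$ let $t \to \infty,$ and then let $R \to \infty.$ The result is
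$$\left| \|F_{A_\infty}\|_2^2 - \|F(T)\|_2^2 \right| \leq \omega(T).$$
Thus $F(T) \to F_{A_\infty}$ pointwise with convergence of the $L^2$ norms, and hence in $L^2.$ The charge is continuous under $L^2$ convergence of the curvature, and it is constant along the flow by Lemma \ref{lemma:energy}. Therefore $\kappa(A_\infty) = \kappa(A_0).$
\end{proof}

\end{document}
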